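\documentclass[twocolumn,10pt,a4paper,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Xh}{\hat{X}}
\newcommand{\udim}{\overline{\dim}_R}
\newcommand{\ldim}{\underline{\dim}_R}
\DeclareMathOperator{\E}{E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Rate-Distortion Dimension of Stationary Processes: A Short Proof and the Exact Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rezagah, Jalali, Erkip and Poor stated that the rate-distortion dimension (RDD) of a stationary process equals its information dimension (ID) whenever every finite block of the process has an RDD. In this generality the statement is false, as follows from work of Geiger and Koch, so it cannot be proved as printed. Here it is proved for every process for which it is true. The gap between the ID and the lower RDD is identified exactly, using one elementary entropy estimate and the chain rule. The gap vanishes in all cases reached by the original argument, under the weaker condition of Geiger and Koch, and for $\beta$-mixing processes. A bounded ergodic process with ID one and RDD zero shows that the correction is needed.
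\end{abstract}

\section{Introduction}

A real-valued source usually has infinite entropy, so its complexity is measured by how fast the cost of describing it grows with the precision. For R\'enyi's information dimension (ID) \cite{Renyi}, the cost is the entropy of a uniform quantization. For the rate-distortion dimension (RDD) of Kawabata and Dembo \cite{KD}, it is the rate-distortion function. The two dimensions agree for random vectors \cite{KD}, and both appear as measurement rates in compressed sensing \cite{WV,JP,RJEP17,GS}.

For a process, precision competes with memory. As an illustration, suppose that the $j$-th binary digit of the samples runs periodically through $j$ independent fair bits, independently for each $j$. An observer of $k$ samples knows the first $k$ digits of the next sample and nothing about the others. With fixed memory and growing precision, the process therefore looks incompressible. With fixed precision, however, it is periodic and costs nothing per symbol. The ID of a process, defined by Jalali and Poor \cite{JP}, takes the first view, and the RDD takes the second.

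The main theorem of Rezagah, Jalali, Erkip and Poor \cite[Theorem~2]{RJEP} asserts that the two dimensions agree as soon as each finite block has an RDD. Its proof combines the Kawabata--Dembo theorem, a block formula for the ID from \cite{JP}, subadditivity of rate-distortion functions, and a bound of Wyner and Ziv \cite{WZ}, extended to general sources in \cite{RJEP17}. The last bound involves a mutual information that may be infinite, and then the assertion can fail. Geiger and Koch \cite{GK} showed that a bandlimited Gaussian process has ID one, while its RDD is the measure of the set where its spectral density is positive. They also gave the simplest valid argument that we know of. They express the RDD through quantized entropy rates \cite[Theorem~9]{GK} by adapting the proof in \cite{KD}, which rests on the dual form of the rate-distortion function. They then obtain equality with the ID when blocks have finite mutual information with a sufficiently remote past \cite[Sec.~V]{GK}. Some ARMA processes outside that class are treated in \cite{CRA}.

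This paper gives a short proof of the theorem of \cite{RJEP} under one additional condition, which is necessary as well as sufficient. The proof uses none of the results just listed. It compares rate with quantized entropy by encoding an integer-valued error, and then applies the chain rule. The condition of \cite{GK} and a $\beta$-mixing condition each imply ours in a few lines.

Both tools are known. A comparison like Lemma~\ref{lem:rate}, with another constant, is in \cite{KD,GK}. The device by which we prove it is used by Koch \cite[Sec.~III-B]{Koch}, who credits Stotz and B\"olcskei, and for scalar dimensions in \cite[Lemma~5.27]{Seh}. Lemma~\ref{lem:chain} is a standard identity from the study of excess entropy; see \cite{CF}. That the RDD never exceeds the ID is in \cite[Lemma~1]{RJEP} and \cite[Theorems~9 and~14]{GK}. What we add is the short derivation, the exact form of the correction, the $\beta$-mixing case, and an elementary counterexample.

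Section~\ref{sec:back} recalls the definitions and the original statement. Section~\ref{sec:main} proves the corrected theorem. Section~\ref{sec:ex} works out the counterexample and the piecewise-constant source of \cite{RJEP}, and Section~\ref{sec:conc} sums up.

\subsection{Notation}

We write $X_i^j=(X_i,\ldots,X_j)$ and $X^m=X_1^m$. For a positive integer $b$, let $[x]_b=2^{-b}\lfloor 2^bx\rfloor$, applied to sequences entry by entry. Logarithms are binary, and $H_2$ is the binary entropy function. Mutual information with an infinite past is the increasing limit of the mutual informations with finite pasts.

\section{Background}\label{sec:back}

Let $\Xv=\{X_i\}_{i\in\mathbb{Z}}$ be a real-valued stationary process, and put
\[
h_k(b)=H([X_{k+1}]_b\mid [X^k]_b),\qquad k\ge 0.
\]
By stationarity, $h_k(b)$ is nonincreasing in $k$. Call its limit $h_\infty(b)$. The chain rule reads
\begin{equation}\label{eq:chain}
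H([X^m]_b)=\sum_{k=0}^{m-1}h_k(b).
\end{equation}
With $c=H(\lfloor X_1\rfloor)$ we have $h_0(b)\le b+c$. So if $c<\infty$, all these entropies are finite and $\frac1mH([X^m]_b)\to h_\infty(b)$.

\begin{definition}[ID of a process \cite{JP}]
Let $\bar d_k(\Xv)=\limsup_{b\to\infty}h_k(b)/b$. The upper ID of $\Xv$ is
\[
\bar d_o(\Xv)=\lim_{k\to\infty}\bar d_k(\Xv).
\]
Using $\liminf$ in $b$ gives the lower ID $\underline d_o(\Xv)$.
\end{definition}

For squared error, set
\[
R^{(m)}(\Xv,D)=\inf\tfrac1m I(X^m;\Xh^m),
\]
the infimum being over all $\Xh^m$ with $\frac1m\E\|X^m-\Xh^m\|_2^2\le D$. The rate-distortion function of the process is $R(\Xv,D)=\lim_{m\to\infty}R^{(m)}(\Xv,D)$.

\begin{definition}[RDD of a process \cite{RJEP}]
The upper RDD of $\Xv$ is
\[
\udim(\Xv)=2\limsup_{D\to0}\frac{R(\Xv,D)}{\log(1/D)}.
\]
Using $\liminf$ gives $\ldim(\Xv)$. When the two agree, their value is written $\dim_R(\Xv)$.
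\end{definition}

The only hypothesis of \cite[Theorem~2]{RJEP} is that
\begin{equation}\label{eq:hyp}
\lim_{D\to0}\frac{R^{(m)}(\Xv,D)}{\log(1/D)}\ \text{ exists for every } m,
\end{equation}
where, as usual, the limit is meant to be finite. Its conclusion is $\dim_R(\Xv)=\bar d_o(\Xv)$. The proof in \cite{RJEP} derives uniform convergence in $D$ from the Wyner--Ziv bound
\begin{equation}\label{eq:wz}
R^{(m)}(\Xv,D)-R(\Xv,D)\le\tfrac1m I(X^m;X_{-\infty}^0).
\end{equation}
That step needs the right-hand side to tend to zero, which \eqref{eq:hyp} does not ensure.

\section{Exact Relation Between RDD and ID}\label{sec:main}

The quantity that decides the matter is a quantized form of the right-hand side of \eqref{eq:wz}.

\begin{definition}[Defect of a process]
For a stationary process with $c<\infty$, let $I_m(b)=I([X^m]_b;[X_{-\infty}^0]_b)$ and
\[
\Delta(\Xv)=\lim_{m\to\infty}\limsup_{b\to\infty}\frac{I_m(b)}{mb}.
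\]
\end{definition}

The outer limit exists by Lemma~\ref{lem:chain} below.

\begin{theorem}\label{thm:main}
Let $\Xv$ be a stationary process satisfying \eqref{eq:hyp}. Then $c<\infty$ and
\[
\bar d_o(\Xv)-\Delta(\Xv)=\ldim(\Xv)\le\udim(\Xv)\le\bar d_o(\Xv).
\]
In particular, $\dim_R(\Xv)$ exists and equals $\bar d_o(\Xv)$ if and only if $\Delta(\Xv)=0$.
\end{theorem}

Two lemmas are needed. The point of the first is that its constant depends on neither $m$ nor $b$.

\begin{lemma}\label{lem:rate}
If $4^{-b}\le D<4^{1-b}$, then for every $m$,
\[
R^{(m)}(\Xv,D)\le\tfrac1mH([X^m]_b)\le R^{(m)}(\Xv,D)+5.
\]
\end{lemma}

\begin{lemma}\label{lem:chain}
If $c<\infty$, then
\[
\frac{I_m(b)}{m}=\frac1m\sum_{k=0}^{m-1}h_k(b)-h_\infty(b),
\]
and this quantity is nonincreasing in $m$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
The choice $\Xh^m=[X^m]_b$ has distortion at most $4^{-b}\le D$, which gives the first inequality.

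For the second, take any $\Xh^m$ with distortion at most $D$, and let $N_i=\lfloor2^bX_i\rfloor-\lfloor2^b\Xh_i\rfloor$. Since $|N_i|\le1+2^b|X_i-\Xh_i|$, the Cauchy--Schwarz inequality gives
\[
\frac1m\sum_{i=1}^m\E|N_i|\le1+2^b\sqrt D\le3.
\]
Gibbs' inequality for the probability distribution $q(j)=2^{-|j|}/3$ on $\mathbb{Z}$ gives $H(N_i)\le\log3+\E|N_i|$. Hence $H(N^m)\le5m$. Together, $\Xh^m$ and $N^m$ determine $[X^m]_b$, so
\begin{align*}
H([X^m]_b)&=I([X^m]_b;\Xh^m)+H([X^m]_b\mid\Xh^m)\\
&\le I(X^m;\Xh^m)+5m,
\end{align*}
where infinite values are allowed. Now take the infimum over $\Xh^m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
By the chain rule and stationarity,
\[
I([X^m]_b;[X_{1-\ell}^0]_b)=\sum_{k=0}^{m-1}\big(h_k(b)-h_{k+\ell}(b)\big).
\]
Let $\ell\to\infty$ and divide by $m$. The result is nonincreasing in $m$ because $h_k(b)$ is nonincreasing in $k$.
\end{proof}

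\begin{proof}[Proof of Theorem~\ref{thm:main}]
Tie $b$ to $D\in(0,1)$ as in Lemma~\ref{lem:rate}. As $D\to0$, $b$ runs through all positive integers and $\log(1/D)=2b+O(1)$. By Lemma~\ref{lem:rate}, hypothesis \eqref{eq:hyp} therefore says that $H([X^m]_b)/b$ has a finite limit for every $m$. Thus $c<\infty$, and taking differences in \eqref{eq:chain} shows that
\begin{equation}\label{eq:dk}
\lim_{b\to\infty}h_k(b)/b=\bar d_k(\Xv)\quad\text{for every }k.
\end{equation}

Letting $m\to\infty$ in Lemma~\ref{lem:rate} gives $|R(\Xv,D)-h_\infty(b)|\le5$, so
\begin{equation}\label{eq:rdd}
\begin{aligned}
\udim(\Xv)&=\limsup_{b\to\infty}h_\infty(b)/b,\\
\ldim(\Xv)&=\liminf_{b\to\infty}h_\infty(b)/b.
\end{aligned}
\end{equation}
Since $h_\infty(b)\le h_k(b)$ for all $k$, we get $\udim(\Xv)\le\bar d_o(\Xv)$.

Finally, divide the identity of Lemma~\ref{lem:chain} by $b$. By \eqref{eq:dk} and \eqref{eq:rdd},
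\[
\limsup_{b\to\infty}\frac{I_m(b)}{mb}=\frac1m\sum_{k=0}^{m-1}\bar d_k(\Xv)-\ldim(\Xv).
\]
Letting $m\to\infty$ yields $\Delta(\Xv)=\bar d_o(\Xv)-\ldim(\Xv)$.
\end{proof}

The theorem covers every case in which the argument of \cite{RJEP} works. Indeed, if the right-hand side of \eqref{eq:wz} tends to zero, then $I_m(b)\le I(X^m;X_{-\infty}^0)<\infty$ for all large $m$, and so $\Delta(\Xv)=0$.

Much less suffices. Let $\beta_n$ be the total variation distance, $\sup_A|P(A)-Q(A)|$, between the joint law of $(X_{-\infty}^{-n},X_1^\infty)$ and the product of its two marginals. The process is called $\beta$-mixing if $\beta_n\to0$.

\begin{corollary}\label{cor:mix}
A stationary process satisfying \eqref{eq:hyp} has $\dim_R(\Xv)=\bar d_o(\Xv)$ in each of the following cases:
\begin{enumerate}
\item[(a)] for some $n\ge0$, $I(X^m;X_{-\infty}^{-n})<\infty$ for all $m$;
\item[(b)] $\Xv$ is $\beta$-mixing.
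\end{enumerate}
\end{corollary}

Case (a) is due to Geiger and Koch \cite{GK}. For (b) alone we use Berbee's coupling lemma \cite{Berbee}: if $U$ and $V$ take values in Polish spaces, then on an enlarged probability space there is a copy $\tilde U$ of $U$, independent of $V$, such that $\Pr(\tilde U\ne U)$ equals the total variation distance between $P_{UV}$ and $P_U\times P_V$.

\begin{proof}
Let $V=X_{-\infty}^{-n}$. The $n$ symbols $[X_{1-n}^0]_b$ have entropy at most $n(b+c)$, so the chain rule and data processing give
\[
I_m(b)\le n(b+c)+I([X^m]_b;V).
\]
In case (a) the last term is bounded in $b$. Hence $\Delta(\Xv)\le\lim_m n/m=0$.

In case (b), fix any $n$ and take $Y^m$ independent of $V$ with $\Pr(Y^m\ne X^m)\le\beta_n$. Given $Y^m$, one can specify $[X^m]_b$ by the integer parts of $X^m$, the indicator of $\{Y^m\ne X^m\}$, and, on that event only, $mb$ further bits. Using the independence of $Y^m$ and $V$,
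\[
I([X^m]_b;V)\le H([X^m]_b\mid Y^m)\le mc+1+\beta_nmb.
\]
Hence $\Delta(\Xv)\le\beta_n$ for every $n$, and $\Delta(\Xv)=0$. In both cases Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
For the sufficiency part, \eqref{eq:hyp} serves only to make limits exist. Suppose just that $c<\infty$. Then \eqref{eq:rdd} still holds, and Lemma~\ref{lem:chain} gives
\[
h_\infty(b)\le h_m(b)\le h_\infty(b)+I_m(b)/m.
\]
Divide by $b$, take upper or lower limits in $b$, and let $m\to\infty$. If $\Delta(\Xv)=0$, as in cases (a) and (b), this yields both $\udim(\Xv)=\bar d_o(\Xv)$ and $\ldim(\Xv)=\underline d_o(\Xv)$.
\end{remark}

\section{RDD of Two Processes with Memory}\label{sec:ex}

We first show that \eqref{eq:hyp} alone is not enough, even for bounded ergodic sources. The example is the periodic-digit process of the introduction, with a little noise added to make it mixing. D\k{e}bowski \cite{Deb} uses slowly flipping bits in a similar way for discrete sources.

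Fix $\epsilon_j\in(0,1/2]$ for $j\ge1$. For each $j$ and each $r\in\{0,\ldots,j-1\}$, let $\{B_{j,r+tj}\}_{t\in\mathbb{Z}}$ be a stationary Markov chain on $\{0,1\}$ that changes state with probability $\epsilon_j$. Take all these chains independent, and put
\begin{equation}\label{eq:ex}
X_i=\sum_{j\ge1}2^{-j}B_{j,i}.
\end{equation}

\begin{theorem}\label{thm:ex}
The process \eqref{eq:ex} is stationary and mixing in the ergodic-theoretic sense. It satisfies \eqref{eq:hyp} and has $\bar d_o(\Xv)=1$. Its upper and lower RDDs are the upper and lower limits of $\frac1b\sum_{j=1}^bH_2(\epsilon_j)$. In particular, $\epsilon_j=2^{-j}$ gives $\dim_R(\Xv)=0$.
\end{theorem}

\begin{proof}
For each $j$, a unit time shift permutes the $j$ chains and shifts one of them, so the array $\{B_{j,i}\}$ is stationary in $i$. Each chain is irreducible and aperiodic. Hence two events that depend on finitely many entries become independent in the limit as one is shifted away. Such events generate the $\sigma$-field, so the array is mixing, and so is $\Xv$.

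For fixed $i$ the digits $B_{j,i}$ are independent fair bits. Almost surely they are not eventually all one, so $[X_i]_b$ and $(B_{1,i},\ldots,B_{b,i})$ determine each other. The conditional entropy of $B_{j,k+1}$ given $B_{j,1},\ldots,B_{j,k}$ is $H_2(\epsilon_j)$ if $j\le k$. It is $1$ if $j>k$, because its chain has not yet been observed. By independence across $j$,
\[
h_k(b)=\max(b-k,0)+\sum_{j=1}^{\min(k,b)}H_2(\epsilon_j).
\]
Thus $h_k(b)/b\to1$ for each $k$. This gives $\bar d_o(\Xv)=1$, and it gives \eqref{eq:hyp} by \eqref{eq:chain} and Lemma~\ref{lem:rate}. Also $h_\infty(b)=\sum_{j=1}^bH_2(\epsilon_j)$, and \eqref{eq:rdd} finishes the proof.
\end{proof}

Letting $\epsilon_j$ alternate between $1/4$ and $1/2$ on rapidly growing blocks shows that \eqref{eq:hyp} does not even imply that the RDD exists.

The second example is the stationary piecewise-constant source of \cite{RJEP}. At each time, independently of the past, it jumps with probability $p\in(0,1)$ to a fresh copy of a bounded, absolutely continuous variable $W$. Otherwise it keeps its value. The event $\{X_1=X_0\}$ has positive probability but is null under the product of the marginals. So $I(X_1;X_0)=\infty$, and \eqref{eq:wz} gives no information. The value stated in \cite{RJEP} is nevertheless correct.

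\begin{corollary}
The piecewise-constant source has $\dim_R(\Xv)=\bar d_o(\Xv)=p$.
\end{corollary}

\begin{proof}
Let $k\ge1$, and let $J$ indicate a jump at time $k+1$. Then $H([X_{k+1}]_b\mid[X^k]_b,J)=pH([W]_b)$. Since $H(J)\le1$,
\[
pH([W]_b)\le h_k(b)\le pH([W]_b)+1,\qquad1\le k\le\infty.
\]
Also $h_0(b)=H([W]_b)$, and $H([W]_b)/b\to1$ because a bounded variable with a density has ID one \cite{Renyi}. Hence $\bar d_o(\Xv)=p$, and \eqref{eq:hyp} holds by \eqref{eq:chain} and Lemma~\ref{lem:rate}. Lemma~\ref{lem:chain} gives $I_m(b)\le b+c+m$. So $\Delta(\Xv)=0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions}\label{sec:conc}

At every blocklength and precision, the rate-distortion function lies within five bits per symbol of the quantized entropy. Together with the chain rule, this shows that under the hypothesis of \cite{RJEP} the ID exceeds the lower RDD by exactly $\Delta(\Xv)$. The equality asserted there thus holds precisely when $\Delta(\Xv)=0$. This includes the finite-information and $\beta$-mixing cases, but not all bounded ergodic processes.

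\begin{thebibliography}{99}

\bibitem{Renyi}
A.~R\'enyi, ``On the dimension and entropy of probability distributions,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~10, pp.~193--215, 1959.

\bibitem{KD}
T.~Kawabata and A.~Dembo, ``The rate-distortion dimension of sets and measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~5, pp.~1564--1572, 1994.

\bibitem{WV}
Y.~Wu and S.~Verd\'u, ``R\'enyi information dimension: Fundamental limits of almost lossless analog compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~8, pp.~3721--3748, 2010.

\bibitem{JP}
S.~Jalali and H.~V. Poor, ``Universal compressed sensing,'' arXiv:1406.7807.

\bibitem{RJEP17}
F.~E. Rezagah, S.~Jalali, E.~Erkip, and H.~V. Poor, ``Compression-based compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, 2017; arXiv:1601.01654.

\bibitem{GS}
Y.~Gutman and A.~\'Spiewak, ``Optimal compressed sensing for mixing stochastic processes,'' arXiv:2507.23175.

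\bibitem{RJEP}
F.~E. Rezagah, S.~Jalali, E.~Erkip, and H.~V. Poor, ``Rate-distortion dimension of stochastic processes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016; arXiv:1607.06792.

\bibitem{WZ}
A.~D. Wyner and J.~Ziv, ``Bounds on the rate-distortion function for stationary sources with memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~17, no.~5, pp.~508--513, 1971.

\bibitem{GK}
B.~C. Geiger and T.~Koch, ``On the information dimension of stochastic processes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~10, 2019; arXiv:1702.00645.

\bibitem{CRA}
M.-A. Charusaie, S.~Rini, and A.~Amini, ``ARMA processes with discrete-continuous excitation: Compressibility beyond sparsity,'' arXiv:2406.06349.

\bibitem{Koch}
T.~Koch, ``The Shannon lower bound is asymptotically tight,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016; arXiv:1504.08245.

\bibitem{Seh}
V.~S. Sehrawat, ``Arithmetic limiting laws over shifted primes: Hausdorff dimension zero, Fourier decay, and absolute continuity,'' arXiv:2603.11196.

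\bibitem{CF}
J.~P. Crutchfield and D.~P. Feldman, ``Regularities unseen, randomness observed: Levels of entropy convergence,'' \emph{Chaos}, vol.~13, no.~1, pp.~25--54, 2003.

\bibitem{Berbee}
H.~C.~P. Berbee, \emph{Random Walks with Stationary Increments and Renewal Theory}, Math. Centre Tracts 112. Amsterdam: Mathematisch Centrum, 1979.

\bibitem{Deb}
\L.~D\k{e}bowski, ``Mixing, ergodic, and nonergodic processes with rapidly growing information between blocks,'' arXiv:1103.3952.

\end{thebibliography}

\end{document}
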